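# Spinor models of canonical curves and matrix factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the general curve of every genus $g\ge7$ maps to the spinor tenfold by $\min(g,16)$ independent holomorphic one-forms. In particular, the general canonical curve of genus $7\le g\le 16$ lies on the spinor tenfold. Such maps are the same as symplectic $4\times4$ matrix factorizations of quadratic differentials. For even $g\ge 8$, a component of the space of these maps is birational to $\mathcal M_g\times\mathbb P^{5g+10}$. The reason is that five general one-forms on a general curve of even genus have exactly one linear second syzygy.

## Introduction

We work over $\mathbb C$. The moduli space $\mathcal M_g$ is stably rational for $g\le10$ [SR] and unirational for $g\le14$ [V]. It is rationally connected for $g=15$ [BV] and uniruled for $g=16$ [FV], while $\mathcal M_{19}$ is of general type [F].

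Explicit models in the middle range usually describe a curve together with a special linear series. For example, Schreyer [S] describes genus $15$ curves with a $g^4_{16}$ by matrix factorizations on cubic threefolds. This is a model of a cover of $\mathcal M_{15}$ of degree $6006$. Mukai's models describe $\mathcal M_g$ itself, but they end in genus $9$. His model in genus $7$ uses the spinor tenfold $X\subset\mathbb P^{15}$ [Mk].

We show that this one variety gives a model of $\mathcal M_g$, up to a projective space, in every even genus $g\geq 8$. Let $\mathcal H_g$ be the space of pairs $(C,f)$, where $C$ is a smooth curve of genus $g$ and $f\colon C\to X$ satisfies $f^*\mathcal O(1)\cong\omega_C$.

**Theorem 0.1.** *For every $g\ge7$, the space $\mathcal H_g$ has a generically smooth component $\mathcal H_g^0$ of dimension $8g+7$ which dominates $\mathcal M_g$, and whose general member spans a linear space of dimension $\min(g,16)-1$. If $g$ is even, then $\mathcal H_g^0$ is birational over $\mathcal M_g$ to $\mathcal M_g\times\mathbb P^{5g+10}$.*

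Equivalently, $\mathcal H_g$ parametrizes nowhere vanishing $4\times4$ matrices $A$ of one-forms, up to a scalar, such that
$$A^\dagger A=AA^\dagger=q\cdot\mathrm{id}\qquad\text{for some } q\in H^0(\omega_C^2).$$
Here $A^\dagger$ is the symplectic adjoint. The size of the matrices does not depend on the genus.

**Theorem 0.2.** *For $7\le g\le16$, the general canonical curve of genus $g$ lies on $X$. For even $g$ in this range, a component of the Hilbert scheme of $X$ is birational to $\mathcal M_g\times\mathbb P^{5g+10}$. In particular, $\mathcal M_{16}\times\mathbb P^{90}$ is birational to a component of the Hilbert scheme of nondegenerate curves of degree $30$ and genus $16$ on $X$.*

The distinction between even and odd genus comes from the following Betti table.

**Theorem 0.3.** *Let $C$ be a general curve of genus $g\ge5$, and let $V\subset H^0(\omega_C)$ be a general subspace of dimension $5$. As a module over $\operatorname{Sym}V$, the canonical ring of $C$ has the Betti table*
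$$
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
0&1&.&.&.\\
1&g-5&2g-7&\varepsilon&.\\
2&.&\varepsilon&2g-7&g-5\\
3&.&.&.&1
\end{array}
$$
*where $\varepsilon=1$ for even $g$ and $\varepsilon=0$ for odd $g$.*

The link between low rank syzygies and the spinor tenfold is known; see von Bothmer [vB] for genus $7$. The parity argument is that of Mumford [Mu], and related parity conditions govern Pfaffian subschemes [W]. Raising the genus by attaching rational curves is a classical method, used for instance by Sernesi [Se]. Our contribution is to combine these ideas so as to control the syzygy and the spinor map in all genera. No computer calculation is used.

These results fall short of the main open questions. I do not prove unirationality in a new genus, and I do not determine the Kodaira dimension in genus $17$ or $18$. Theorem 0.2 turns the unirationality and the stable rationality of $\mathcal M_{16}$ into equivalent questions about curves on one homogeneous variety, but it does not answer them.

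## 1. Matrix factorizations

We recall standard facts on the spinor tenfold; see [Mk], [K]. Projective spaces parametrize lines. Let $N=\mathbb C^5$, with basis $e_1,\dots,e_5$. The half-spin representation of $\mathrm{Spin}_{10}$ is
$$S=N\oplus\Lambda^3N\oplus\Lambda^5N.$$
The vector representation is $N\oplus N^*$, and Clifford multiplication is given by wedge product and contraction. We have $\mathfrak{so}_{10}=\Lambda^2N^*\oplus\mathfrak{gl}(N)\oplus\Lambda^2N$.

The closed orbit $X\subset\mathbb P(S)$ has dimension $10$ and canonical bundle $\mathcal O_X(-8)$. The elements of its affine cone are the *pure spinors*. They are defined by the ten quadrics $\gamma(s,s)=0$, where
$$\gamma\colon\operatorname{Sym}^2S\to N\oplus N^*$$
is the equivariant projection. The vector $\gamma(s,s)$ is isotropic for every $s\in S$. The component of $\gamma$ in $N^*\cong\Lambda^4N$ is
$$b\big((v,w,z),(v',w',z')\big)=v\wedge w'+v'\wedge w.$$
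For $x=[s]\in X$, we write $T_x=\ker\gamma(s,-)\subset S$ for the affine tangent space. It has dimension $11$.

Under $\mathrm{Spin}_5\times\mathrm{Spin}_5=\mathrm{Sp}_4\times\mathrm{Sp}_4$, the space $S$ is the space of $4\times4$ matrices $A$. The vector representation is the sum of the two $5$-dimensional representations, and each of these occurs once in $\operatorname{Sym}^2S$. So the ten quadrics are the trace-free parts of $A^\dagger A$ and $AA^\dagger$. This gives the description of $\mathcal H_g$ by matrix factorizations.

At the point $o=[\Lambda^5N]$ we have $T_o=\Lambda^3N\oplus\Lambda^5N$. The intersection $X\cap\mathbb P(T_o)$ has dimension $7$ and is the union of the lines in $X$ through $o$. Its complement $X^\circ$ consists of the spinors
$$v\wedge\exp\beta=\big(v,\ v\wedge\beta,\ \tfrac12v\wedge\beta\wedge\beta\big),\qquad v\neq0,\quad\beta\in\Lambda^2(N/v).$$
Thus $X^\circ$ is the total space of the rank $6$ bundle $W=\Lambda^2Q$ on $\mathbb P(N)$, where $Q$ is the universal quotient bundle. In these coordinates
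$$b(v\wedge\exp\beta,\ v'\wedge\exp\beta')=v\wedge v'\wedge(\beta'-\beta).\tag{1}$$

The group $\mathrm{Spin}_{10}$ acts transitively on pairs $[s],[s']\in X$ with $\gamma(s,s')\ne0$, that is, on pairs not joined by a line in $X$. For such a pair, let $\Sigma(s,s')\subset S$ be the kernel of Clifford multiplication by $\gamma(s,s')$. It has dimension $8$, contains $s$ and $s'$, and cuts out a smooth six-dimensional quadric on $X$. We will use two normal forms:
$$\Sigma(o,\ v\wedge\exp\beta)=v\wedge\Lambda^{\rm even}N,\tag{2}$$
$$\Sigma(e_1,\ e_2+e_2\wedge e_3\wedge e_4)=\Lambda^{\rm odd}\langle e_1,\dots,e_4\rangle.\tag{3}$$
By (1), the group $\mathrm{GL}(N)\ltimes\Lambda^2N$ moves any pair in $X^\circ$ with $b(s,s')\ne0$ to the pair in (3). For such pairs we therefore have
$$\operatorname{im}\big(\Sigma(s,s')\to N\big)=\{u\in N\mid b(s,s')\wedge u=0\}.\tag{4}$$

## 2. Syzygies of five one-forms

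Let $C$ be a smooth curve of genus $g\geq 2$. A nowhere vanishing section $v\in N\otimes H^0(\omega_C)$ defines a map $C\to\mathbb P(N)$. We denote the pullbacks of $Q$ and $W$ by $Q_v$ and $W_v$. The lifts of this map to $X^\circ$ are exactly the sections $\beta\in H^0(W_v)$.

**Proposition 2.1.** *For every such pair $(C,v)$ we have $h^0(W_v)\equiv g-1\pmod 2$.*

*Proof.* The wedge product is a nondegenerate quadratic form on $W_v$ with values in $\det Q_v\cong\omega_C$. By [Mu], the parity of $h^0$ is constant in connected families of curves carrying a bundle with such a form. The pairs $(C,v)$ form an open part of a vector bundle over the moduli stack of curves. So it suffices to treat one pair.

Let $\pi\colon C\to\mathbb P^1$ be hyperelliptic. Then $Q_v=\pi^*\bigoplus_{i=1}^4\mathcal O(a_i)$ with $a_i\ge0$ and $\sum a_i=g-1$. Since $\pi_*\mathcal O_C=\mathcal O\oplus\mathcal O(-g-1)$, we obtain
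$$h^0(W_v)=\sum_{i<j}(a_i+a_j+1)=3(g-1)+6.\qquad\square$$

Assume from now on that the five components of $v$ are linearly independent. Then $\Lambda^2N$ injects into $H^0(W_v)$, so $h^0(W_v)\ge10$. For $\beta\in H^0(W_v)$ put
$$b_\beta(p,q)=v(p)\wedge v(q)\wedge\big(\beta(q)-\beta(p)\big).$$
This is a section of $\Lambda^4N\otimes(\omega_C\boxtimes\omega_C)$ on $C\times C$. It is symmetric and vanishes on the diagonal $\Delta$, so it vanishes there to order at least two.

**Lemma 2.2.** *We have $b_\beta=0$ if and only if $\beta\in\Lambda^2N$.*

*Proof.* The components of $v$ are a regular sequence in the polynomial ring $\operatorname{Sym}H^0(\omega_C)$. Hence the Koszul complex
$$\Lambda^2N\xrightarrow{v\wedge}\Lambda^3N\otimes H^0(\omega_C)\xrightarrow{v\wedge}\Lambda^4N\otimes\operatorname{Sym}^2H^0(\omega_C)$$
is exact. The second map sends $v\wedge\beta$ to $b_\beta$, and $v\wedge\beta$ determines $\beta$. $\square$

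We now describe the degeneration used throughout the paper. Let $C_0=C\cup R$, where $R\cong\mathbb P^1$ is attached at two points $p,q\in C$. Choose a one-parameter smoothing $\mathcal C\to B$ with smooth total space, and put
$$\mathcal L=\omega_{\mathcal C/B}(-R),\qquad L_0=\mathcal L|_{C_0}.$$
The smooth fibres have genus $g+1$, and $\mathcal L$ restricts to their canonical bundles. Moreover, $L_0|_C\cong\omega_C$ and $L_0|_R\cong\mathcal O(2)$. The sequence
$$0\to\mathcal O_R\to L_0\to\omega_C\to0\tag{5}$$
gives $h^0(L_0)=g+1$. Thus $h^0$ is constant in the family, and all sections of $L_0$ extend.

In suitable coordinates $x,y$ on $R$, the extensions $v_0\in N\otimes H^0(L_0)$ of $v$ are given by
$$v_0|_R=v(p)x^2+u\,xy+v(q)y^2,\qquad u\in N.$$
Suppose that $E=\langle v(p),v(q),u\rangle$ has dimension $3$. Then $R$ maps isomorphically onto a conic in $\mathbb P(E)$.

**Lemma 2.3.** *Restriction to $C$ is injective on $H^0(Q_{v_0})$, and there is an exact sequence*
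$$0\to\mathbb C\beta_R\to H^0(W_{v_0})\to H^0(W_v)\xrightarrow{\ \ell\ }\Lambda^5N,\qquad\ell(\beta)=b_\beta(p,q)\wedge u.$$
*At every $r\in R\setminus\{p,q\}$, the value $\beta_R(r)$ generates $\Lambda^2(E/v_0(r))$.*

*Proof.* We have $Q|_R\cong\mathcal O(1)^2\oplus\mathcal O^2$. This bundle has no nonzero section vanishing at $p$ and $q$, which proves the first claim. Next,
$$W|_R\cong\mathcal O(2)\oplus\mathcal O(1)^4\oplus\mathcal O.$$
The subbundle $\mathcal O(2)$ has fibres $\Lambda^2(E/v_0(r))$, and the trivial quotient is $\Lambda^2(N/E)$. So evaluation at $p$ and $q$ has a one-dimensional kernel, contained in $H^0(\mathcal O(2))$. Its image consists of the pairs with equal classes in $\Lambda^2(N/E)$. For the pair $(\beta(p),\beta(q))$, this condition reads $\ell(\beta)=0$. $\square$

## 3. Betti tables

**Proposition 3.1.** *For a general pair $(C,v)$ of genus $g\ge5$ we have $h^0(Q_v)=5$ and $h^0(W_v)=10+\varepsilon$, with $\varepsilon$ as in Theorem 0.3.*

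*Proof.* Let $V$ be the span of the components of $v$. Write $\beta_{i,j}$ for the graded Betti numbers of the canonical ring over $\operatorname{Sym}V$. The Koszul complex gives
$$\beta_{3,4}=h^0(Q_v)-5,\qquad\beta_{2,3}=h^0(W_v)-10.\tag{6}$$
A general canonical curve of genus $5$ is a complete intersection of three quadrics. So both numbers vanish for $g=5$.

Assume the claim in genus $g$, and form $(C_0,v_0)$ with general $p,q,u$. Lemma 2.3 gives $h^0(Q_{v_0})\le5$. If $g$ is odd, it also gives $h^0(W_{v_0})\le11$. If $g$ is even, then $\ell\ne0$ by Lemma 2.2, and again $h^0(W_{v_0})\le11$.

Extend $v_0$ to the smoothing. On a general fibre, semicontinuity gives $h^0(Q_v)=5$ and $10\le h^0(W_v)\le11$. Proposition 2.1 decides between the two values. $\square$

*Proof of Theorem 0.3.* The canonical ring is Gorenstein of dimension $2$. Its resolution over $\operatorname{Sym}V$ has length $3$ and satisfies $\beta_{i,j}=\beta_{3-i,6-j}$. The only entry in row $0$ is $\beta_{0,0}=1$, because $V$ injects into $H^0(\omega_C)$. By (6) and Proposition 3.1, we have $\beta_{3,4}=0$ and $\beta_{2,3}=\varepsilon$. The other entries follow from the symmetry and from the Hilbert numerator
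$$\big(1+(g-2)t+(g-2)t^2+t^3\big)(1-t)^3=1+(g-5)t-(2g-7)t^2+(2g-7)t^4-(g-5)t^5-t^6.\qquad\square$$

For even $g$, the extra syzygy lifts $C\to\mathbb P(N)$ to $X$. It remains to show that this lift is as nondegenerate as possible. Our induction for this passes through the odd genera, where $v$ has to be special.

## 4. Constructions

Let $L$ be a line bundle on a nodal curve, and let $\varphi\in S\otimes H^0(L)$ be a nowhere vanishing section with pure values. Let $\mathcal T_\varphi\subset S\otimes L$ be the rank $11$ subbundle with fibres $T_{\varphi(p)}\otimes L_p$. Let $U_\varphi\subset S$ be the span of the values of $\varphi$.

Consider a smooth curve $C$ of genus $g\geq 7$ and a section $\varphi=v\wedge\exp\beta\in S\otimes H^0(\omega_C)$, where $v$ vanishes nowhere and has independent components. We call $(C,\varphi)$ *good* if the following conditions hold.

* **(a)** The map $H^1(\mathcal T_\varphi)\to S\otimes H^1(\omega_C)$ is an isomorphism.
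* **(b)** $\dim U_\varphi=\min(g,16)$.
* **(c)** $U_\varphi+T_{\varphi(p)}=S$ for general $p\in C$.
* **(d)** If $g$ is even, then $h^0(W_v)=11$. If $g$ is odd, then $h^0(W_v)=12$, and there is $\beta'\in H^0(W_v)$ such that $b_\beta(p,q)$ and $b_{\beta'}(p,q)$ are linearly independent for general $p,q$.

**Theorem 4.1.** *Good pairs exist in every genus $g\ge7$.*

*Proof.* We use three tangent space computations, which are proved independently in Section 5. Proposition 5.3 gives a good pair of genus $7$. Let $(C,\varphi)$ be a good pair of genus $g$, and write $U=U_\varphi$.

*Choice of a conic.* If $\beta$ were in $\Lambda^2N$, then $U=N\wedge\exp\beta$ would have dimension $5$. So $b_\beta(p,q)\ne0$ for general $p,q\in C$, by Lemma 2.2. Put $\Sigma=\Sigma(\varphi(p),\varphi(q))$.

We claim that $\Sigma\not\subset U$ if $g<16$. To see this, use $\mathrm{Spin}_{10}$ to move $\varphi(p)$ to $o$. In these coordinates, (c) says that the $N$-components of the spinors $\varphi(q)$ span $N$. By (2), the spaces $\Sigma(\varphi(p),\varphi(q))$ then span $N\wedge\Lambda^{\rm even}N=S$ as $q$ varies. Since $U\ne S$, the claim follows.

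Return to the original coordinates. A general plane in $\mathbb P(\Sigma)$ through $\varphi(p)$ and $\varphi(q)$ meets $X$ in a smooth conic. Take $C_0=C\cup R$ and $L_0$ as in Section 2. Any nonzero representatives of two points of a smooth conic occur as the outer coefficients of a quadratic parametrization of it. So $\varphi$ extends to a pure section $\varphi_0\in S\otimes H^0(L_0)$ which maps $R$ onto our conic.

Let $v_0$ be the $N$-component of $\varphi_0$. By (4), the space $E=\langle v(p),v(q),u\rangle$ is general among the three-dimensional subspaces of the hyperplane $\ker(b_\beta(p,q)\wedge-)$ that contain $v(p)$ and $v(q)$. In particular, $v_0$ vanishes nowhere, $\varphi_0=v_0\wedge\exp\beta_0$ for a section $\beta_0$ of $W_{v_0}$, and Lemma 2.3 applies.

*Smoothing.* By Lemma 5.2, we have $H^1(\mathcal T_{\varphi_0}|_R(-p-q))=0$. Hence $H^1(\mathcal T_{\varphi_0})\cong H^1(\mathcal T_\varphi)$. By (5), we also have $H^1(L_0)\cong H^1(\omega_C)$. So (a) implies that
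$$H^1(\mathcal T_{\varphi_0})\to S\otimes H^1(L_0)$$
is an isomorphism. By Proposition 5.1, after an étale base change, $\varphi_0$ extends to a family of pure sections $\varphi_t=v_t\wedge\exp\beta_t$ on the fibres $C_t$ of the smoothing. The components of $v_t$ remain independent. We show that $(C_t,\varphi_t)$ is good for general $t$.

*Conditions (a), (b), (c).* The map in (a) is surjective if and only if $H^1$ of the quotient of $S\otimes L$ by $\mathcal T_\varphi$ vanishes. This condition is open, and so is the condition $h^1(\mathcal T_\varphi)\le16$. Hence (a) holds for $\varphi_t$.

By the claim above, $\dim U_{\varphi_0}=\min(g+1,16)$. Since $h^0(\mathcal L|_{C_t})$ is constant, (b) and (c) are maximal rank conditions on maps of vector bundles. They hold for $\varphi_0$, where in (c) we take a general point of $C$. So they hold for $\varphi_t$.

*Condition (d) when $g$ is odd.* The vectors $b_\beta(p,q)$ and $b_{\beta'}(p,q)$ are independent, so they define different hyperplanes in $N$. Hence $\ell(\beta')\ne0$ for our general conic. Lemma 2.3 gives $h^0(W_{v_0})=12$. Thus $10\le h^0(W_{v_t})\le12$. This number is odd by Proposition 2.1, so it equals $11$.

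*Condition (d) when $g$ is even.* Here $H^0(W_v)=\Lambda^2N\oplus\mathbb C\beta$ and $\ell=0$, so $h^0(W_{v_0})=12$. By (b), $\beta_t\notin\Lambda^2N$, so $h^0(W_{v_t})\ge11$. Parity gives $h^0(W_{v_t})=12$. Therefore the section $\beta_R$ of Lemma 2.3 extends to the family.

It now suffices to find smooth points $r\in R$ and $x\in C$ of $C_0$ at which $b_{\beta_R}(r,x)$ and $b_{\beta_0}(r,x)$ are independent. The vector $b_{\beta_R}(r,x)$ generates $v(x)\wedge\Lambda^3E$. So it is nonzero for general $x$, and it lies in the two-dimensional space $N\wedge\Lambda^3E$.

By (1), the vectors $b_{\beta_0}(r,x)$ with $x\in C$ span $b(\varphi_0(r),U)$. For $r=p$, this space equals $b(\varphi(p),S)$, by (c) and because $b(\varphi(p),T_{\varphi(p)})=0$. It therefore contains the four-dimensional space $v(p)\wedge\Lambda^3N$. So $b(\varphi_0(r),U)$ has dimension at least $4$ for general $r\in R$. Hence $b_{\beta_0}(r,x)\notin N\wedge\Lambda^3E$ for general $r$ and $x$, as required. $\square$

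## 5. Tangent space computations

For a good pair, the obstruction space $H^1(\mathcal T_\varphi)$ has dimension $16$. Nevertheless all obstructions vanish, for the following reason.

**Proposition 5.1.** *Let $\mathcal C\to B$ be a family of nodal curves over a smooth base. Let $\mathcal L$ be a line bundle on $\mathcal C$ whose $h^0$ is constant on the fibres. Let $\varphi_0$ be a nowhere vanishing pure section of $S\otimes L_0$ on one fibre. Suppose that*
$$H^1(\mathcal T_{\varphi_0})\to S\otimes H^1(L_0)$$
*is injective. Then the relative scheme of pure sections is smooth over $B$ at $\varphi_0$, of relative dimension $h^0(\mathcal T_{\varphi_0})$.*

*Proof.* Consider a deformation of $\varphi_0$ over an Artin local $B$-scheme, and a small extension of that scheme. The cone over $X$ is smooth away from $0$. So the section lifts locally as a pure section, and the obstruction to a global pure lift lies in $H^1(\mathcal T_{\varphi_0})$.

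Its image in $S\otimes H^1(L_0)$ is the obstruction to lifting it as an arbitrary section of $S\otimes\mathcal L$. This image is zero, because the direct image of $\mathcal L$ is locally free and commutes with base change. By injectivity, the obstruction itself is zero. Finally, the relative tangent space is $H^0(\mathcal T_{\varphi_0})$. $\square$

**Lemma 5.2.** *Let $\varphi\in S\otimes H^0(\mathcal O_{\mathbb P^1}(2))$ parametrize a smooth plane section of a quadric $X\cap\mathbb P(\Sigma(s,s'))$. Then $\mathcal T_\varphi\cong\mathcal O(1)^6\oplus\mathcal O(2)^5$.*

*Proof.* Write $\Sigma=\Sigma(s,s')$. Under a subgroup $\mathrm{Spin}_8$ we have $S=\Sigma\oplus\Sigma'$. By triality, we may regard $\Sigma$ as the vector representation and $\Sigma'$ as a half-spin representation. For an isotropic vector $\sigma\in\Sigma$, the space $T_\sigma$ is the sum of $\sigma^\perp\subset\Sigma$ and the kernel of Clifford multiplication by $\sigma$ on $\Sigma'$.

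The plane of the conic determines a subgroup $\mathrm{Spin}_3=\mathrm{SL}_2$. Under it,
$$\Sigma=\operatorname{Sym}^2\mathbb C^2\oplus\mathbb C^5,\qquad\Sigma'=\mathbb C^2\otimes\mathbb C^4.$$
At the point $\sigma=\xi^2$ of the conic we get
$$T_\sigma=\xi\cdot\mathbb C^2\ \oplus\ \mathbb C^5\ \oplus\ \xi\otimes\mathbb C^4.$$
These spaces form the bundle $\mathcal O(-1)^2\oplus\mathcal O^5\oplus\mathcal O(-1)^4$. Twisting by $\mathcal O(2)$ gives the result. $\square$

For the start of the induction we use Mukai's theorem [Mk]. It says that a transversal intersection $X\cap\mathbb P^6$ is a canonical curve of genus $7$, that the general curve of genus $7$ arises in this way, and that two such intersections are isomorphic only if they are equivalent under $\mathrm{Spin}_{10}$.

**Proposition 5.3.** *Let $U\subset S$ be a general subspace of dimension $7$. Then $C=X\cap\mathbb P(U)$, with its tautological section $\varphi$, is a good pair.*

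*Proof.* The space $\mathbb P(U)$ has codimension $9$, so it misses the sevenfold $X\setminus X^\circ$. Also $U\to N$ is surjective. Thus $\varphi=v\wedge\exp\beta$, where $v$ vanishes nowhere and has independent components. Condition (b) is clear, and (c) is transversality.

*Condition (a).* By transversality, $\mathcal N=(S\otimes\omega_C)/\mathcal T_\varphi$ is the normal bundle of $C$ in $\mathbb P(U)$. We must show that $H^1(\mathcal N)=0$ and that $S\otimes H^0(\omega_C)\to H^0(\mathcal N)$ is surjective.

In the Euler sequence, the map $H^1(\mathcal O_C)\to U\otimes H^1(\omega_C)$ is an isomorphism by Serre duality. Hence $H^1(T_{\mathbb P(U)}|_C)=0$, and so $H^1(\mathcal N)=0$. It also follows that $U\otimes H^0(\omega_C)$ maps onto the kernel of $H^0(\mathcal N)\to H^1(T_C)$.

The induced map $(S/U)\otimes H^0(\omega_C)\to H^1(T_C)$ is, up to sign, the differential of $\mathrm{Gr}(7,S)\dashrightarrow\mathcal M_7$. It is surjective by Mukai's theorem and generic smoothness. This proves (a). Since $h^0(\mathcal N)=48+18$, we also get $h^0(\mathcal T_\varphi)=112-66=46$.

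*The number $h^0(W_v)$.* By Mukai's theorem, the orbit of $U$ has dimension $63-18=45$. So its stabilizer is finite, and
$$\mathfrak{so}_{10}\oplus\mathbb C\to H^0(\mathcal T_\varphi),\qquad a\mapsto a\varphi,$$
is an isomorphism. The projection $X^\circ\to\mathbb P(N)$ gives an exact sequence
$$0\to W_v\to\mathcal T_\varphi\to N\otimes\omega_C\to0.$$
It identifies $H^0(W_v)$ with the space of those $a$ for which $a(U)\subset T_o$.

Let $\alpha\in\Lambda^2N^*$ be the first component of such an $a$. The space $U\cap T_o$ is a general two-dimensional subspace of $T_o$. It projects to a general pencil $\langle w_1,w_2\rangle$ in $\Lambda^3N\cong\Lambda^2N^*$, and we must have $\alpha\wedge w_1=\alpha\wedge w_2=0$. For the pencil
$$w_1=e_1^*\wedge e_2^*+e_3^*\wedge e_4^*,\qquad w_2=e_2^*\wedge e_3^*+e_4^*\wedge e_5^*,$$
the solutions are the multiples of $e_2^*\wedge e_4^*$. So for a general pencil, $\alpha$ lies in a space of dimension at most one.

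If $\alpha=0$, then $a$ preserves $T_o$. It acts as zero on $S/T_o=N$, because $U\to N$ is surjective. Such elements form a space of dimension $36-25=11$. Thus $h^0(W_v)\le12$. Since $\beta\notin\Lambda^2N$, Proposition 2.1 gives equality.

*Independence.* Choose $\beta'\in H^0(W_v)$ outside $\Lambda^2N\oplus\mathbb C\beta$. No secant or tangent line of $C$ lies in $X$, since $X\cap\mathbb P(U)=C$. Therefore $\gamma(\varphi(p),\varphi(q))$ vanishes nowhere as a vector-valued section of $(\omega_C\boxtimes\omega_C)(-2\Delta)$. It defines a morphism from $C\times C$ to the eight-dimensional quadric in $\mathbb P(N\oplus N^*)$.

By Kleiman's transversality theorem, a general translate of the image misses $\mathbb P(N)$, which has codimension $4$ in this quadric. As $U$ is general, $b_\beta$ vanishes nowhere as a section of $\Lambda^4N\otimes(\omega_C\boxtimes\omega_C)(-2\Delta)$.

Suppose that $b_{\beta'}$ were everywhere proportional to $b_\beta$. The factor would then be a regular function on $C\times C$, hence a constant $c$. Lemma 2.2 would give $\beta'-c\beta\in\Lambda^2N$, contrary to the choice of $\beta'$. This proves (d). $\square$

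*Proof of Theorem 0.1.* Let $(C,\varphi)$ be a good pair of genus $g$, and let $f\colon C\to X$ be the associated map. The sequence
$$0\to\mathcal O_C\to\mathcal T_\varphi\to f^*T_X\to0$$
gives $\chi(\mathcal T_\varphi)=8(2g-2)-11(g-1)=5(g-1)$. By (a), we get $h^0(\mathcal T_\varphi)=5g+11$.

Apply Proposition 5.1 to a versal deformation of $C$ with its relative canonical bundle, and divide by scalars. It follows that $\mathcal H_g$ is smooth over the moduli stack at $(C,f)$, of relative dimension $5g+10$. Let $\mathcal H_g^0$ be the component through this point. It dominates $\mathcal M_g$ and has dimension $8g+7$. By (b), its general member spans a linear space of the stated dimension.

Now let $g$ be even. Let $\mathbb E$ be the Hodge bundle over the locus of curves without automorphisms. Let $\mathcal P\subset\mathbb P(N\otimes\mathbb E)$ be the set where $v$ vanishes nowhere, has independent components and satisfies $h^0(W_v)=11$. It is open and dense by Propositions 2.1 and 3.1.

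By Grauert's theorem, the spaces $H^0(W_v)$ form a vector bundle of rank $11$ over $\mathcal P$, compatibly with base change. Since $X^\circ$ is the total space of $W$, the total space of this bundle is an open subset of $\mathcal H_g$. It is irreducible, and by (d) it meets $\mathcal H_g^0$. So $\mathcal H_g^0$ is birational over $\mathcal M_g$ to $\mathcal M_g\times\mathbb P^{5g-1}\times\mathbb A^{11}$. $\square$

*Proof of Theorem 0.2.* For $g\le16$, a general map in $\mathcal H_g^0$ is given by the complete canonical system. So it is the canonical embedding of a general curve.

Conversely, a smooth curve of genus $g$ and degree $2g-2$ whose span has dimension at least $g-1$ is canonically embedded, by Riemann–Roch. These conditions are open in the Hilbert scheme of $X$. Hence $\mathcal H_g^0$ is birational to a component of that Hilbert scheme, and Theorem 0.1 gives the remaining claims. $\square$
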